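\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Simultaneous congruence of matrices over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11E39, 11Y16, 16Z05, 68Q25}
\maketitle

Two tuples $(B_1,\ldots,B_m)$ and $(C_1,\ldots,C_m)$ of $n\times n$ matrices over a field $k$ are \emph{congruent} if some $g\in\GL_n(k)$ satisfies $g^TB_lg=C_l$ for all $l$. For symmetric matrices this is the equivalence of systems of quadratic forms, also known as isomorphism of polynomials with one secret \cite{patarin}.

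\smallskip\noindent
{\bf Problem:} Given a number field $k$ and two tuples of matrices over $k$, decide efficiently whether they are congruent, and if so find $g$.
\smallskip

We show that the decision takes expected polynomial time, given an oracle for factoring integers. We also reduce the search for $g$ to the splitting of matrix algebras. It follows that $g$ can always be chosen of polynomial size, and that under the generalized Riemann hypothesis (GRH) a quantum computer finds it in polynomial time. The number of matrices, their dimension and the field are all part of the input.

Our main tool is the equation $x^*x=h$ in an algebra with involution. Over an algebraically closed field of characteristic zero, it is solved by a square root of $h$ in the commutative algebra that $h$ generates \cite[Proposition 2.1]{mwz}. Over a number field we reduce the search to unitary involutions, and then move $h$ within its congruence class until a solution exists in the algebra generated by $h$ and the center. The main difficulty in the decision problem is that the Hasse principle fails. We compute the obstruction without splitting the algebra and without forming a Clifford algebra, whose dimension would be exponential.

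The closest earlier work is that of Ivanyos and Qiao \cite{iq}. Following \cite{bfp}, they gave polynomial-time algorithms over finite fields of odd order, over $\RR$ and over $\CC$. For a \emph{single} quadratic form there are algorithms over $\QQ$ \cite{is,simon} and decision procedures over number fields \cite{kc}. Bayer-Fluckiger \cite{bayer} studied the Hasse principle for systems of forms. We know of no earlier polynomial bound for general systems over $\QQ$, either on the running time with a factoring oracle or on the size of $g$.

\medskip\noindent
{\small\textsc{Contents.}
{\bf 1.} Main results\quad
{\bf 1.1.} Deciding congruence\quad
{\bf 1.2.} Finding a congruence\quad
{\bf 1.3.} Algebras with involution\qquad
{\bf 2.} Proofs\quad
{\bf 2.1.} Basic algorithms\quad
{\bf 2.2.} Proof of Theorem 1.4(i)\quad
{\bf 2.3.} Local computations\quad
{\bf 2.4.} Proof of Theorem 1.4(ii)\quad
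{\bf 2.5.} Proof of Theorem 1.4(iii)\quad
{\bf 2.6.} Proof of Corollary 1.3}

\section{Main results}

\subsection{Deciding congruence}

A number field is given by an irreducible polynomial, an algebra by rational structure constants, and an involution by its matrix. The \emph{size} of an object is the number of bits in its description. We call an algorithm \emph{efficient} if it is a Las Vegas algorithm (randomized, but never wrong) that runs in expected polynomial time with an oracle for factoring integers.

\begin{theorem}\label{th:decide}
There is an efficient algorithm that decides whether two tuples of matrices over a number field are congruent. In particular, the problem lies in $\mathrm{NP}\cap\mathrm{coNP}$ and in $\mathrm{BQP}$.
\end{theorem}

The second statement follows from the first, because factorizations can be guessed and verified, or computed by Shor's algorithm \cite{shor}. No unproved hypothesis is used.

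One should not expect to remove the oracle. The diagonal forms $\form{1,-a}$ and $\form{b,-ab}$ are congruent exactly when the quaternion algebra $(a,b)_k$ splits. For $k=\QQ$, R\'onyai \cite{ronyai88} gave a randomized reduction, under GRH, from quadratic residuosity to this question.

\subsection{Finding a congruence}

A \emph{splitting oracle} receives a number field $F$ and an $F$-algebra isomorphic to some $M_r(F)$, and returns an isomorphism. A \emph{round} is a list of queries submitted together.

\begin{theorem}\label{th:find}
A congruence between two congruent tuples over a number field can be found with at most four rounds of queries to a splitting oracle. The rest of the computation is efficient in the size of the input and of the oracle's answers.
\end{theorem}

Conversely, a congruence between $\form{1,-a}$ and $\form{b,-ab}$ splits $(a,b)_k$. So the search problem contains the case $r=2$ of the splitting problem.

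\begin{corollary}\label{co:size}
(i) Under GRH, a congruence between two congruent tuples over a number field can be found in quantum polynomial time.

(ii) Unconditionally, there is an absolute constant $c$ such that congruent tuples of total size $s\ge 2$, the field included, admit a congruence of size at most $s^c$.
\end{corollary}

These results also cover simultaneous conjugacy in orthogonal and symplectic groups. Indeed, for a nondegenerate form $J$, the tuples $(X_l)$ and $(Y_l)$ are conjugate by an isometry of $J$ exactly when $(J,JX_1,\ldots,JX_m)$ and $(J,JY_1,\ldots,JY_m)$ are congruent.

\subsection{Algebras with involution}

Let $A$ be a finite-dimensional simple $\QQ$-algebra with an involution $*$, and let $h=h^*$ be invertible. We consider the equation
\begin{equation}\label{eq:norm}
x^*x=h,\qquad x\in A .
\end{equation}
Theorems \ref{th:decide} and \ref{th:find} follow from the next statement.

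\begin{theorem}\label{th:norm}
(i) Deciding and finding congruences reduce in deterministic polynomial time to deciding and solving a list of independent equations \eqref{eq:norm}.

(ii) The solvability of \eqref{eq:norm} can be decided efficiently.

(iii) A solution, if there is one, can be found as in Theorem \ref{th:find}.
\end{theorem}

Part (i) is essentially known \cite{bayer,iq}; we include its short proof. Parts (ii) and (iii) rest on the classical arithmetic of hermitian forms, which we now recall from \cite[Chapters 2, 4, 5]{kneser}, \cite[Chapter 10]{scharlau} and \cite[Chapter 6]{pr}.

Let $K$ be the center of $A$ and $K_0$ the subfield fixed by $*$. The involution is \emph{unitary} if $K\ne K_0$. Otherwise it is \emph{orthogonal} or \emph{symplectic}, and $A$ has index at most $2$. For a place $v$ of $K_0$, put $A_v=A\otimes_{K_0}K_{0,v}$. If $*$ is unitary and $v$ does not split in $K$, then $A_v$ is a matrix algebra over its center.

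We write $X^\dagger$ for the conjugate transpose of a matrix, with the canonical conjugation on quaternions, and $\Nrd$, $\Trd$ for the reduced norm and trace. The following holds over a quaternion division algebra over a completion of a number field.
\begin{quote}
$(*)$ Two invertible skew-hermitian matrices $X,Y$ of the same size whose reduced norms agree modulo squares satisfy $a^\dagger Xa=Y$ for some $a$. The value $\nu(X,Y)=\Nrd a$ does not depend on the choice of $a$.
\end{quote}
Suppose that $*$ is orthogonal and $\Nrd h=d^2$ with $d\in K$. By $(*)$, at each place $v$ where $A$ ramifies, \eqref{eq:norm} has solutions in $A_v$. They all have the same reduced norm $\varepsilon_vd$, where $\varepsilon_v=\pm1$.

\begin{proposition}[Landherr, Jacobson, Kneser]\label{pr:hasse}
Equation \eqref{eq:norm} is solvable if and only if it is solvable at all real places of $K_0$ and the appropriate condition below holds.
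\begin{itemize}
\item[(S)] For $*$ symplectic: no further condition.
\item[(U)] For $*$ unitary: $\Nrd h$ is a norm from $K$ to $K_0$.
\item[(O)] For $*$ orthogonal: $\Nrd h$ is a square in $K$, the equation is solvable at all finite places where $A$ splits, and the signs $\varepsilon_v$ are all equal.
\end{itemize}
\end{proposition}

Case (O) is the Hasse principle for the two torsors $\{x^*x=h,\ \Nrd x=\pm d\}$ under the special orthogonal group. At a split place, a reflection interchanges the two signs. See \cite{bartels,lewis2} for other forms of this obstruction.

\smallskip\noindent
{\bf Example.} Let $A=(-1,-21)_\QQ$, with $i^2=-1$ and $j^2=-21$. It ramifies at $2,3,7,\infty$. Take $x^*=i^{-1}\bar xi$, $h=-1$ and $d=1$. At every odd prime there is a solution $x\in\QQ(i)\otimes\QQ_p$, and it has reduced norm $-1$. At $2$ and $\infty$ there is a solution $x=jy$ with $y\in\QQ_v(i)$ of norm $1/21$, and it has reduced norm $1$. Thus $\varepsilon_3=\varepsilon_7=-1$ and $\varepsilon_2=\varepsilon_\infty=1$, and there is no rational solution. Consequently the four bilinear forms $\Trd(e\bar xiy)$ on $A\cong\QQ^4$, for $e=1,i,j,ij$, are simultaneously congruent to their negatives over every completion of $\QQ$, but not over $\QQ$.

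\section{Proofs of Theorem \ref{th:norm} and Corollary \ref{co:size}}

\subsection{Basic algorithms}

We use the following standard tools.

\smallskip\noindent
(T1) Linear algebra, factorization of polynomials and signs at real places are computable over number fields in deterministic polynomial time. So are the radical of a $\QQ$-algebra and the simple factors of its semisimple quotient \cite{fr}. The same holds for deciding whether two tuples of matrices are simultaneously similar, and for finding a similarity \cite{cik}.

\smallskip\noindent
(T2) One can efficiently compute a maximal order $\Lambda$ of a simple $\QQ$-algebra \cite{ir}, and the radical and primitive idempotents of $\Lambda/p\Lambda$ \cite{ronyai90}. This gives the primes of the center above $p$ and the local indices there. At a real place, the index is read from the signature of $\Trd(x^2)$.

\smallskip\noindent
(T3) Let $w$ be a finite place of a number field $L$, with prime ideal $\mathfrak p$. One can efficiently find elements of $L$ forming a basis of $L_w^\times/L_w^{\times2}$, and compute coordinates in this basis. For odd $\mathfrak p$ this is Euler's criterion. For even $\mathfrak p$ one computes in the $2$-group $(1+\mathfrak p)/(1+4\mathfrak p)$ \cite[\S4.2]{cohen}. Doing the same in $L(\sqrt a)$ and taking norms gives Hilbert symbols.

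\smallskip\noindent
(T4) Let $v$ be a finite or real place of a number field $F$. A \emph{$v$-extension} of $F$ is a number field $L\supset F$ with a place $w\mid v$ such that $L_w=F_v$. Given elements of $v$-extensions for finitely many $v$, one can find an element of $F$ within $2^{-M}$ of each, efficiently in $M$ and the size of the data. At finite places this is linear algebra modulo prime powers and Chinese remaindering. For the real places one allows a large denominator prime to the finite places, and rounds. In particular, one can find elements with prescribed signs and valuations at finitely many places.
\smallskip

Let $\Delta$ be a number field with a possibly trivial involution, or a quaternion division algebra. A \emph{form} is a nondegenerate hermitian or skew-hermitian form on a right $\Delta$-space. A \emph{Lagrangian} is a totally isotropic subspace of half the dimension. A form is hyperbolic exactly when it has one.

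\begin{lemma}\label{le:witt}
The following can be done in polynomial time.

(a) Find an orthogonal basis of a form, or a symplectic basis if it is alternating.

(b) For forms $X,Y$ of equal rank, turn a Lagrangian of $X\perp-Y$ into an isometry between $X$ and $Y$.

(c) Turn Lagrangians of $\Phi\perp\Phi'$ and of $\Phi'$ into a Lagrangian of $\Phi$.
\end{lemma}

\begin{proof}
(a) Choose vectors $v_1,v_2,\ldots$ so that each initial segment spans a nondegenerate subspace. Each can be taken to be a sum of at most two members of a fixed $\QQ$-basis, since a nonzero quadratic map cannot vanish on all such sums. Then orthogonalize. Each resulting vector solves a linear system of polynomial size in the original data, so sizes do not accumulate. In the alternating case choose basis vectors in pairs.

(b) Let $U\subset V\oplus V'$ be the Lagrangian, and put $U_1=U\cap V$, $U_2=U\cap V'$. These have the same dimension, and $U$ induces an isometry $U_1^\perp/U_1\to U_2^\perp/U_2$. Complete $U_1$ and $U_2$ to hyperbolic subspaces by choosing dual bases and correcting them by half their Gram matrices. Match the two hyperbolic bases, and use the induced isometry on the orthogonal complements.

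(c) If the Lagrangians are $U$ and $U'$, take $\{x:(x,u)\in U\text{ for some }u\in U'\}$.
\end{proof}

Let $Q=K'\oplus jK'$ be a quaternion division algebra over a number field $K$, where $K'=K(i)$, $i^2=\delta$, $j^2=\beta$ and $ij=-ji$. A skew-hermitian form $\Phi$ over $Q$ decomposes as $\Phi_1+j\Phi_2$, with both components taking values in $K'$. The component $\Phi_2$ is symmetric and $K'$-bilinear, and
\begin{equation}\label{eq:components}
\Phi_2(x,yj)=\overline{\Phi_1(x,y)} .
\end{equation}
Hence $\Phi_2$ is nondegenerate. It is hyperbolic if $\Phi$ is. The next lemma, and Case 4 of \S\ref{sec:search}, make effective two steps of Lewis's exact sequence of Witt groups \cite{lewis1}.

\begin{lemma}\label{le:descent}
From a Lagrangian $W$ of $\Phi_2$ one can compute in polynomial time a decomposition $\Phi\cong\form{c_1i,\ldots,c_si}\perp\Phi'$ with $c_l\in K^\times$, together with a Lagrangian of $\Phi'$.
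\end{lemma}

\begin{proof}
On $W$, and therefore on $Wj$, the form $\Phi$ takes values in $K'$. So $Wj$ is also a Lagrangian of $\Phi_2$. By \eqref{eq:components}, the radical of $\Phi|_W$ is $R=W\cap Wj$, which is a totally isotropic $Q$-subspace.

Let $W_0$ be a $K'$-complement of $R$ in $W$. An orthogonal basis of $W_0$ has values $c_li$, and spans a nondegenerate $Q$-subspace of rank $\dim_{K'}W_0$. The orthogonal complement of that subspace contains $R$ and has rank $\dim_{K'}R=2\dim_QR$. So $R$ is a Lagrangian of it.
\end{proof}

\subsection{Proof of Theorem \ref{th:norm}(i)}

\begin{lemma}\label{le:radical}
Let $\mathcal M$ be a finite-dimensional $\QQ$-algebra with involution, and let $h=h^*$ be invertible. A solution of $x^*x=h$ modulo the radical lifts in polynomial time to a solution in $\mathcal M$.
\end{lemma}

\begin{proof}
Any lift $a$ of the solution is invertible, and $h=a^*(1+r)a$ with $r=r^*$ in the radical. The finite sum $s=\sum_l\binom{1/2}{l}r^l$ satisfies $s^*s=1+r$. Take $x=sa$.
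\end{proof}

Adjoin the transposes $B_l^T$ and $C_l^T$ to the two tuples. A congruence can exist only if $P_1^TB_lP_2=C_l$ for all $l$, for some invertible $P_1,P_2$. This is a similarity problem for the block matrices
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&B_l\\0&0\end{smallmatrix}\right)$,
so (T1) solves it. After applying the congruence $P_2^{-1}$ to the second tuple, we have $C_l=u^TB_l$ with $u$ invertible. Since the tuples are closed under transposition, also $C_l=B_lu$.

Consider the algebra
\[
\mathcal M=\{(x,y)\in M_n(k)\times M_n(k)^{\rm op}:\ B_lx=y^TB_l\text{ for all }l\}.
\]
Transposing the defining equations shows that $(x,y)^*=(y,x)$ is an involution of $\mathcal M$. The element $h=(u,u)$ lies in $\mathcal M$, and it is symmetric and invertible.

If $a=(x,y)\in\mathcal M$ satisfies $a^*a=h$, then $yx=u$. So $x$ is invertible and $x^TB_lx=B_lyx=C_l$. Conversely, if $x$ is a congruence, then $a=(x,ux^{-1})$ lies in $\mathcal M$ and satisfies $a^*a=h$.

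By Lemma \ref{le:radical} we may pass to the semisimple quotient. On a pair of simple factors interchanged by $*$, the element $(h_1,h_2)$ equals $a^*a$ for $a=(h_1,1)$. Each remaining factor gives an equation \eqref{eq:norm}. \qed

\subsection{Local computations}

From now on $A$ is simple, and $n$ denotes its degree over $K$. Fix a maximal order $\Lambda$. Compute an even integer $N>0$, divisible by the discriminants of $K$ and $\Lambda$, such that $\Lambda[1/N]$ is stable under $*$ and contains $h$ and $h^{-1}$.

Suppose that an isomorphism $A\cong M_r(\Delta)$ is known, with $\Delta$ as above. Linear algebra then gives a matrix $G$ such that $x^*=G^{-1}x^\dagger G$ and $G^\dagger=\pm G$. In the unitary case we scale $G$ so that the sign is $+$. Equation \eqref{eq:norm} becomes
\begin{equation}\label{eq:gram}
x^\dagger Gx=Gh .
\end{equation}
No efficient way to find such an isomorphism is known. However, we can find one after an extension that is invisible at a given place.

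\begin{lemma}\label{le:model}
Let $v$ be a place of $K_0$ that does not split in $K$. Assume that $v$ is finite, or that $v$ is real and $*$ is unitary. One can efficiently find a $v$-extension $(L,w)$ of $K_0$ and an isomorphism $A\otimes_{K_0}L\cong M_r(\Delta)$, where $\Delta$ is either the field $KL=K\otimes_{K_0}L$ or a quaternion algebra over $L$ ramified at $w$.
\end{lemma}

\begin{proof}
Let $\iota\in\{1,2\}$ be the index of $A_v$, and put $K_v=K\otimes_{K_0}K_{0,v}$. We first find $z\in A$ whose reduced characteristic polynomial $P$ is separable and has a monic factor $P_1$ of degree $\iota$ over $K_v$.

If $v$ is real, then $K_v=\CC$ and a random $z$ will do. Let $v$ lie above $p$. Take $z\in\Lambda$ that reduces to a primitive idempotent modulo the radical of $\Lambda_v$, and add a random element of $p\Lambda$ to make $P$ separable. Then $P$ reduces to $(T-1)^\iota T^{n-\iota}$, and Hensel's lemma shows that $P_1$ exists.

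Put $E=K[z]$. Define a $K$-algebra map $\phi$ from $E$ to a quadratic \'etale $K_{0,v}$-algebra $R$ by sending $z$ to a root of $P_1$. Here $R=K_v$ in the unitary case, $R=K_v[T]/(P_1)$ if $\iota=2$, and $R=K_v\times K_v$ otherwise.

Let $\mathcal L\subset E\otimes_{K_0}E$ be the \'etale subalgebra of symmetric tensors. The map $x\otimes y\mapsto\phi(x)\overline{\phi(y)}$ sends $\mathcal L$ into $K_{0,v}$. Its image $L$ is a field factor of $\mathcal L$ and a $v$-extension of $K_0$. It contains the trace and norm of every $\phi(x)$, so $P_1$ has coefficients in $KL$.

The algebra $\mathcal L$ has polynomial dimension. We run through its field factors $L$ and their places $w\mid v$ of local degree one, until $P$ has a factor of degree $\iota$ over $KL$. This factor gives an idempotent $e$ of reduced rank $\iota$ in $A_L=A\otimes_{K_0}L$. Take $\Delta=eA_Le$, and let $A_L$ act on the right $\Delta$-space $A_Le$.
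\end{proof}

\begin{lemma}\label{le:bounded}
Let $w$ be a finite place of a number field $L$. For forms of bounded rank, the following can be found efficiently over a $w$-extension of bounded degree:

(a) an isotropic vector of a quadratic form that is isotropic over $L_w$;

(b) an isometry between two forms that are isometric over $L_w$, if they are hermitian over a quadratic extension of $L$ in which $w$ does not split, or skew-hermitian over a quaternion algebra ramified at $w$.
\end{lemma}

\begin{proof}
(a) Diagonalize the form as $\form{a_1,\ldots,a_r}$. We show that it suffices to adjoin one square root from $L_w$. This is clear for $r=2$.

For $r=3,4$, write the form as $q_1\perp-q_2$ with $q_1$ binary. We may assume that both parts are anisotropic over $L_w$. The square classes represented by each part form a coset of a norm group, or a single class, and the two sets meet. By (T3) and linear algebra over $\mathbf F_2$ we find vectors $x,y$ over $L$ such that $q_1(x)/q_2(y)$ is a square in $L_w$. Adjoin its square root.

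Let $r\ge5$. The form $\form{a_1,a_2}$ represents at least two square classes, so by (T3) we can rediagonalize it to make $a_1/a_3$ a nonsquare in $L_w$. Then one of $\form{a_1,a_2,a_4,a_5}$ and $\form{a_3,a_2,a_4,a_5}$ has nonsquare determinant, and is therefore isotropic over $L_w$. This is the case $r=4$.

(b) By Lemma \ref{le:witt}(b), we need a Lagrangian of the difference $\Phi$ of the two forms. In the hermitian case, apply (a) to $x\mapsto\Phi(x,x)$, split off a hyperbolic plane, and repeat.

In the skew-hermitian case, the same procedure gives a Lagrangian of $\Phi_2$, after adjoining to $L(i)$ a bounded number of square roots from $L_w(i)$. Each of these requires at most two square roots from $L_w$. Indeed, if $c=(x+yi)^2$, then $x^2-\delta y^2$ is a square root of $c\bar c$, while $2(x^2+\delta y^2)=c+\bar c$ and $4xyi=c-\bar c$.

Lemma \ref{le:descent} now reduces us to $\form{c_1i,\ldots,c_si}$, with $s$ even. For $y\in L_w(i)$ we have
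\begin{equation}\label{eq:scale}
\bar y\,i\,y=y\bar y\,i,\qquad \overline{jy}\;i\;jy=\beta\,y\bar y\,i .
\end{equation}
The norms from $L_w(i)$ have index two in $L_w^\times$, and $\beta$ is not a norm. So in each plane $\form{ci,c'i}$, one of $-c'/c$ and $-c'/(\beta c)$ is a norm. Solving this norm equation by (a) gives an isotropic vector in the plane.
\end{proof}

The bound on the rank matters, since adjoining many square roots at once would produce a field of exponential degree. Below we break every local problem into independent problems of bounded rank.

\subsection{Proof of Theorem \ref{th:norm}(ii)}

We check the conditions of Proposition \ref{pr:hasse}. Whether $\Nrd h$ is a square is decided by (T1). Whether it is a norm is decided by the Hasse norm theorem and finitely many Hilbert symbols, at places found by factoring. Three tasks remain.

\smallskip\noindent
{\bf Real places.} We use trace forms, in the spirit of \cite{lt}. For invertible symmetric $a,b\in A$, let $T_{a,b}$ be the quadratic form $\Trd(x^*axb)$ on $A$ over $K_0$. Over any extension of $K_0$, its isometry class depends only on the congruence classes of $a$ and $b$. We claim that \eqref{eq:norm} is solvable at a real place $v$ if and only if
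\begin{equation}\label{eq:signature}
\sign_vT_{h,h}-2\sign_vT_{h,1}+\sign_vT_{1,1}=0 .
\end{equation}
Both statements are true if all invertible symmetric elements of $A_v$ are congruent. Otherwise $A_v$ is a real, complex or quaternionic matrix algebra, and $*$ is adjoint to a hermitian matrix $G$. Then
\[
T_{a,b}(x)=\Trd\bigl(x^\dagger(Ga)x(bG^{-1})\bigr),
\]
and $bG^{-1}$ is congruent to $Gb$. Diagonalizing gives $\sign_vT_{a,b}=c\,\sign(Ga)\sign(Gb)$ for a constant $c>0$. So the left side of \eqref{eq:signature} is $c\,(\sign Gh-\sign G)^2$, and the claim follows from \eqref{eq:gram}.

This settles cases (S) and (U). Assume now that $*$ is orthogonal and $\Nrd h=d^2$.

\smallskip\noindent
{\bf Split finite places.} If $v\nmid N$, then $\Lambda_v$ is a matrix algebra over the valuation ring, and $G$ can be taken unimodular. The forms $G$ and $Gh$ are unimodular with the same determinant class, and $v$ is odd, so they are isometric. If $v\mid N$, apply Lemma \ref{le:model}, diagonalize $G$ and $Gh$ over $L$, and compare their Hasse invariants at $w$.

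\smallskip\noindent
{\bf The signs $\varepsilon_v$.} At a ramified real place reduced norms are positive, so $\varepsilon_v$ is the sign of $d$.

At a ramified finite place, Lemma \ref{le:model} gives skew-hermitian matrices $G$ and $Gh$ over a quaternion algebra $\Delta$. We must compute $\nu(G,Gh)=\varepsilon_vd$. Diagonalize the two matrices over $L$. The changes of basis have known reduced norms, so it suffices to compute $\nu(Z,Z')$ for
\[
Z=\form{z_1,\ldots,z_r},\qquad Z'=\form{z'_1,\ldots,z'_r},
\]
where $\Nrd Z/\Nrd Z'$ is a square in $L$.

Put $u_0=1$ and $u_l=u_{l-1}z_l(z'_l)^{-1}$. Choose a nonzero pure quaternion $y_l$ with $\Trd(y_lu_l)=0$. Then $y_l^{-1}u_l$ is also pure, so $Y_l=\form{y_l,\,y_l^{-1}u_l}$ is skew-hermitian, with reduced norm $\Nrd u_l$. All these elements have polynomial size.

The forms $Y_{l-1}\perp\form{z_l}$ and $Y_l\perp\form{z'_l}$ have equal reduced norms, so they are isometric at $w$ by $(*)$. Applying these isometries in turn carries $Y_0\perp Z$ to $Y_r\perp Z'$. The invariant $\nu$ is multiplicative under composition and under orthogonal sums, and therefore
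\[
\nu(Y_0,Y_r)\,\nu(Z,Z')=\prod_{l=1}^r\nu\bigl(Y_{l-1}\perp\form{z_l},\ Y_l\perp\form{z'_l}\bigr).
\]
Every term other than $\nu(Z,Z')$ concerns forms of rank at most three. It lies in $L$, because its square is a square in $L$. We compute each such term separately, as the reduced norm of an isometry supplied by Lemma \ref{le:bounded}(b). This gives $\nu(Z,Z')$, and hence $\varepsilon_v$. \qed

\subsection{Proof of Theorem \ref{th:norm}(iii)}\label{sec:search}

We begin with unitary involutions. Passing to a commutative subalgebra is familiar from proofs of the Hasse principle \cite{kneser}. To do it in polynomial time we must control the primes introduced by approximation, and we do this with a resultant.

\begin{proposition}\label{pr:unitary}
If $*$ is unitary and \eqref{eq:norm} is solvable, a solution can be found efficiently with one round of queries.
\end{proposition}

\begin{proof}
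Write $K=K_0(\rho)$ with $\rho^*=-\rho$. Let $S$ be the set of places of $K_0$ that do not split in $K$ and that are real or divide $N$.

\smallskip\noindent
{\bf Step 1: local solutions.} For $v\in S$ apply Lemma \ref{le:model}, and diagonalize $G$ and $Gh$ over $KL$. If $v$ is real, the two diagonal forms differ by a permutation and by positive scalars.

If $v$ is finite, hermitian forms at $w$ are classified by rank and determinant modulo norms. The moves $\form{c,a}\cong\form{1,ca}$ bring each form to the shape $\form{1,\ldots,1,\det}$, and one move of rank one joins the two results. The intermediate coefficients are partial products of the original ones. Lemma \ref{le:bounded}(b) realizes each move over its own $w$-extension.

In both cases we obtain $a_v\in A_v$ with $a_v^*ha_v=1$. It is a product of polynomially many factors, each of polynomial size over some $v$-extension. Thus the absolute values of its coordinates are at most exponential in a polynomial of the input size, and (T4) approximates it to any polynomial precision.

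Call $b\in A$ \emph{close} if $r=b^*hb-1$ is small at each $v\in S$. For $v\mid p$ this means $r\in4p\Lambda_v$. For real $v$ it means that multiplication by $r$ has norm less than $1$ in a fixed basis. If $b$ is close, the binomial series shows that
\begin{equation}\label{eq:square}
b^*hb\ \text{ is a square in }K_{0,v}[b^*hb]\quad\text{for all }v\in S .
\end{equation}
There is a polynomially bounded $M$ such that every $b$ within $2^{-M}$ of all the $a_v$ is close. By (T4), choose $b_0\in A$ within $2^{-M-2}$ of all the $a_v$. The two perturbations below are also chosen smaller than $2^{-M-2}$ at every $v\in S$.

\smallskip\noindent
{\bf Step 2: the other primes.} Let $f(T)=\Nrd(T+b_0)\in K[T]$, and let $\bar f$ be its conjugate over $K_0$. Fix a nonzero rational number $\theta$ that is sufficiently small at the places of $S$. Adding $l\theta\rho$ to $b_0$ moves the roots of $f$ and of $\bar f$ in opposite directions, so a given pair of roots coincides for at most one $l$. For some $l\in\{0,\ldots,n^2\}$ we therefore achieve
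\[
R=\operatorname{Res}(f,\bar f)\ne0 .
\]
Compute a positive integer $D$ prime to $N$ such that $Db_0\in\Lambda[1/N]$ and $R$ is a unit at all primes not dividing $ND$. Put
\[
b=b_0+t,\qquad t=\frac{N^e}{D^2(N+1)^{e'}} .
\]
Here $e$ and then $e'\ge1$ are chosen large enough for $b$ to be close; polynomially bounded values suffice. The element $b$ is invertible, since $f(t)=0$ would imply $\bar f(t)=0$ and $R=0$.

Let $v\nmid N$ be a prime of $K_0$ that is inert in $K$, and let $p$ be the rational prime below it. We claim that $b$ is a rational multiple of a unit of $\Lambda_v$. If $p\mid D(N+1)$, then $b/t\in1+p\Lambda_v$. Otherwise $b_0$, $t$ and the coefficients of $f$ are integral at $v$. If $\Nrd b=f(t)$ lay in the unique prime of $K$ above $v$, then so would its conjugate $\bar f(t)$, and hence so would $R$. This contradicts the choice of $D$, and the claim follows.

\smallskip\noindent
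{\bf Step 3: a commutative equation.} Put $h'=b^*hb$ and $E_0=K_0[h']$. The commutative algebra $E=K[h']=E_0\oplus E_0\rho$ is stable under $*$. Let $F$ be a residue field of $E_0$, and let $\eta\in F^\times$ be the image of $h'$. Then $\eta$ is a local norm from $F\otimes_{K_0}K$ at every place of $F$. To see this, let $v$ be the place of $K_0$ below.
\begin{itemize}
\item If $v$ splits in $K$ (this includes complex $v$), every element is a norm.
\item If $v\in S$, then $\eta$ is a local square by \eqref{eq:square}.
\item Otherwise $v\nmid N$ is inert and unramified in $K$. By Step 2, $\eta$ is a square times a local unit, and so it is a norm.
\end{itemize}
By the Hasse norm theorem, the quaternion algebra $(\rho^2,\eta)_F$ splits. We submit these algebras to the oracle in one round. From a splitting, linear algebra gives a point on the associated conic, and hence an element of $F\otimes_{K_0}K$ of norm $\eta$. Together these elements solve $y^*y=h'$ modulo the radical of $E$. Lemma \ref{le:radical} lifts the solution to $E$, and $x=yb^{-1}$ solves \eqref{eq:norm}.
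\end{proof}

In particular, one round suffices to find a Lagrangian of a hyperbolic hermitian form over a quadratic extension $K(\sqrt\delta)/K$: we find an isometry with $\form{1,-1,\ldots,1,-1}$. Recall \emph{Landherr's criterion}: such a form is hyperbolic if and only if its rank is even, its signed determinant is a norm, and its signature vanishes at each real place where $\delta<0$. This can be tested efficiently.

Now let $*$ be orthogonal or symplectic. We spend one round on finding an isomorphism $A\cong M_r(\Delta)$. If $A$ splits, which (T2) detects, we submit $A$.

Otherwise, choose $\delta\in K$ with odd valuation at the ramified primes of $A$, and negative at exactly the ramified real places. Then $K'=K(\sqrt\delta)$ splits $A$, and we submit $A\otimes_KK'$. The answer makes $(K')^n$ an $A$-module of dimension $2n$ over $K$, which is simple. Its endomorphisms give a quaternion division algebra $Q$ containing $i=\sqrt\delta$, and an isomorphism $A\cong M_{n/2}(Q)$. Write $Q=K'\oplus jK'$ as before. At every real place where $\delta<0$ we have $\beta<0$.

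By \eqref{eq:gram} and Lemma \ref{le:witt}(b), it remains to find a Lagrangian of the hyperbolic form $\Phi=G\perp-Gh$, using at most three rounds.

\smallskip\noindent
{\bf Case 1.} \emph{$\Phi$ is alternating over $K$.} Use Lemma \ref{le:witt}(a).

\smallskip\noindent
{\bf Case 2.} \emph{$\Phi=\form{a_1,\ldots,a_{2s}}$ is a quadratic form over $K$.} We use two rounds. Put $b_1=a_1$, and for $1\le l<s$ put
\[
b_{l+1}=-b_la_{2l}a_{2l+1},\qquad q_l=\form{b_l,\,a_{2l},\,a_{2l+1},\,-b_{l+1}} .
\]
Let $q=q_1\perp\cdots\perp q_{s-1}$. Up to the order of the basis,
\[
\Phi\perp\form{b_2,-b_2,\ldots,b_s,-b_s}=q\perp\form{b_s,a_{2s}} .
\]
The element $-b_sa_{2s}=(-1)^sa_1\cdots a_{2s}$ is a square, so the last plane has an explicit Lagrangian. Hence $q$ is hyperbolic. By Lemma \ref{le:witt}(c), it suffices to find a Lagrangian of $q$.

After rescaling its basis, $q_l$ is $b_l$ times the norm form of
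\[
Q_l=(-b_la_{2l},\,-b_la_{2l+1})_K .
\]
Choose a totally negative $\gamma\in K$ with odd valuation at the primes above $2$ and at every prime where some $Q_l$ ramifies. The field $K(\sqrt\gamma)$ splits all the $Q_l$.

In one round we find pure quaternions $i_l\in Q_l$ with $i_l^2=\gamma$. If $Q_l$ splits, submit it and take a companion matrix. Otherwise submit $Q_l\otimes K(\sqrt\gamma)$ and take a zero divisor $x+y\sqrt\gamma$, with $x,y\in Q_l$. Then $y\ne0$, and $i_l=xy^{-1}$ satisfies
\[
0=\Nrd(i_l+\sqrt\gamma)=\Nrd i_l+\gamma+\sqrt\gamma\,\Trd i_l ,
\]
as required.

Choose an invertible $j_l\in Q_l$ that anticommutes with $i_l$. We have now identified $q$ with $x\mapsto\psi(x,x)$, where $\psi$ is the orthogonal sum of the hermitian forms $b_l\form{1,-j_l^2}$ over $K(\sqrt\gamma)$. The Witt index of $q$ is twice that of $\psi$, so $\psi$ is hyperbolic. Proposition \ref{pr:unitary} gives a Lagrangian of $\psi$, which is also one of $q$.

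\smallskip\noindent
{\bf Case 3.} \emph{$\Phi=\form{c_1,\ldots,c_{2s}}$ is hermitian over $Q$.} Here $c_l\in K$. At each ramified real place the signature of $\Phi$ is zero, so $c=(-1)^sc_1\cdots c_{2s}$ is positive there. The threefold Pfister form $\Nrd_Q\otimes\form{1,-c}$ thus has signature zero at every real place, and is hyperbolic by the Hasse--Minkowski theorem.

Case 2 gives an isotropic vector $(x,y)$ of this form. Since $Q$ is a division algebra, $y\ne0$ and $\Nrd(xy^{-1})=c$. Multiplying the first basis vector by $xy^{-1}$ replaces $c_1$ with $cc_1$. On the $K'$-span of the new basis, $\Phi$ is a hermitian form over $K'$ that satisfies Landherr's criterion. Proposition \ref{pr:unitary} gives a Lagrangian, and its $Q$-span is a Lagrangian of $\Phi$.

\smallskip\noindent
{\bf Case 4.} \emph{$\Phi$ is skew-hermitian over $Q$.} Apply Case 2 to $\Phi_2$, over the field $K'$. By Lemma \ref{le:descent} we may then assume $\Phi=\form{c_1i,\ldots,c_{2s}i}$. For a hermitian form $\psi$ over $K'$, let $\psi_Q$ denote the extension of $i\psi$ to $Q$. Thus $\Phi=\psi_Q$ with $\psi=\form{c_1,\ldots,c_{2s}}$.

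We claim that $\psi$ is the sum of a hyperbolic form and $\form{1,-\beta}\otimes\varphi_0$, for some diagonal form $\varphi_0$ over $K$. For $x,y$ in the space of $\psi$ we have
\[
\psi_Q(x+yj,\,x+yj)=i\bigl(\psi(x,x)+\beta\psi(y,y)\bigr)+2i\,\psi(x,y)\,j .
\]
So if $\psi_Q$ is isotropic, then $\psi$ contains a hyperbolic plane or a plane $c\form{1,-\beta}$. The extension to $Q$ of either plane is hyperbolic; for the second, $(j,1)$ is isotropic by \eqref{eq:scale}. The claim follows by Witt cancellation and induction.

We do not compute $\varphi_0$. We know that its rank is at most $s$, and that its signature is half that of $\psi$ at each real place where $\delta<0$. For each of the ranks $s$ and $s+1$, use (T4) to construct a diagonal form $\varphi$ of that rank with these signatures, if parity permits. One of the two ranks has the same parity as the rank of $\varphi_0$. For that rank $\varphi$ exists, and
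\[
\psi'=\psi\perp-\form{1,-\beta}\otimes\varphi
\]
satisfies Landherr's criterion. We find a successful choice by testing both.

Proposition \ref{pr:unitary} gives a Lagrangian of $\psi'$, and hence of $\psi'_Q$. The vectors $(j,1)$ span a Lagrangian of the second summand of $\psi'_Q$. Lemma \ref{le:witt}(c) now gives a Lagrangian of $\Phi$.

\smallskip
Cases 3 and 4 use three rounds each. Together with the initial round this makes four, and Theorem \ref{th:norm} is proved. \qed

\subsection{Proof of Corollary \ref{co:size}}

(i) Kutas and Montessinos \cite{km} proved under GRH that a quantum computer can find, in polynomial time, an isomorphism between $M_r(F)$ and a given algebra isomorphic to it over a number field $F$. Their algorithm and Shor's implement the two oracles in Theorem \ref{th:find}. Since there are at most four rounds, all sizes remain polynomial. This is our only use of \cite{km} and of GRH.

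(ii) Again because the number of rounds is bounded, it suffices to show that every query $\mathcal A\cong M_r(F)$ has an answer of polynomial size.

By (T2), $\mathcal A$ has a maximal order $\Lambda$ with a basis of polynomial size. By Eberly's polynomial-time algorithm \cite{eberly}, at each archimedean place $v$ there is an isomorphism $\phi_v:\mathcal A_v\to M_r(F_v)$ with algebraic coefficients of polynomial size. Ivanyos, R\'onyai and Schicho \cite{irs} proved that, for any choice of the $\phi_v$, the order $\Lambda$ contains an element $x$ of rank one such that all entries of all $\phi_v(x)$ have absolute value at most $|\operatorname{disc}F|^{1/[F:\QQ]}$.

Applying the maps $\phi_v^{-1}$, we see that the integer coordinates of $x$ in the basis of $\Lambda$ have polynomial size. The action of $\mathcal A$ on $\mathcal Ax$ is the required isomorphism. \qed

\end{document}
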